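\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}

\newcommand{\s}[1]{\textup{\textsf{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rr}{\langle \R,<\rangle}
\newcommand{\twoomega}{{}^{\omega}2}
\newcommand{\lessomega}{{}^{<\omega}2}
\newcommand{\Pol}{\s{Pol}}
\newcommand{\ACR}{\s{AC}_\omega(\R)}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{q}{Question}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\begin{document}
\title{Large Homogeneous Sets for Countable-Exponent\\Partition Relations on the Real Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Gardiner showed that, for $\tau$ countably infinite, the partition relation $\Rr\to(\tau)^\tau$ is either false or equivalent to $\omega\to(\omega)^\omega$. We prove in \s{ZF} that the same dichotomy governs $\Rr\to(\sigma)^\tau$ for every countable $\sigma$, and for every $\sigma$ whatsoever under Countable Choice for sets of reals (Theorem \ref{main:thm}). The new ingredient is a polarised strengthening of $\omega\to(\omega)^\omega$ which turns out to be equivalent to it (Theorem \ref{polarised:thm}).

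Without Countable Choice there is one further family of candidate relations, whose homogeneous sets are uncountable. We construct a model in which this family is non-empty and all of its members hold (Theorem \ref{model:thm}). These results answer two questions of Gardiner.

\section{Introduction}
\subsection{Background and main results}\label{background:subsection}
The study of infinite-exponent partition relations on general linear orders was begun by Gardiner, whose main theorem \cite[Theorem 1]{gardiner} states in \s{ZF} that for a countably infinite order type $\tau$,
\[
\Rr\to(\tau)^\tau \iff \tau\in\{\omega+k,\ k+\omega^*:k\in\omega\}\ \text{ and }\ \omega\to(\omega)^\omega. \tag{$*$}
\]
Here the homogeneous set is as small as it can be. Larger ones are considered in \cite[\S4]{gardiner}, where the relations $\Rr\to(\sigma)^\tau$ with $\tau$ countable which are consistent with Countable Choice for sets of reals, $\ACR$, are listed. Those whose exponent is neither $\omega+1$ nor $1+\omega^*$ are shown there to be equivalent to $\omega\to(\omega)^\omega$. These two exponents, however, allow a much richer class of homogeneous sets. The resulting relations, already $\Rr\to(\omega+\omega)^{\omega+1}$, were obtained only in Solovay's model, by Schilhan, and under $\s{AD}^+$ or $\s{AD}_\R$, by Chan; both arguments are reported in \cite[\S4]{gardiner}. Subsequent work has taken up the minimal relation on other structures: see \cite{higher} for the lexicographic orders ${}^\alpha2$, and \cite{structural} for general linear orders and graphs.

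We extend $(*)$ to larger homogeneous sets. Call a pair of order types $(\sigma,\tau)$ \emph{admissible} if either it or $(\sigma^*,\tau^*)$ has the form $(\omega+\psi,\ \omega+k)$, where $k\in\omega$, $\psi$ is the order type of a set of at least $k$ reals, and one of the following holds:
\begin{enumerate}[(a)]
\item $k=0$ and $\omega\not\le\psi$;
\item $k=1$ and $\omega+1\not\le\psi$;
\item $k\ge2$ and $\psi$ is finite.
\end{enumerate}
Call an admissible pair \emph{exceptional} if $k=1$ and $\psi$ is uncountable. Under $\ACR$ there are no exceptional pairs \cite[\S4]{gardiner}.

\begin{thm}\label{main:thm}
\s{(ZF)} Let $\tau$ be a countably infinite order type and let $\sigma\ge\tau$. Unless $(\sigma,\tau)$ is exceptional,
\[
\Rr\to(\sigma)^\tau\iff(\sigma,\tau)\text{ is admissible and }\omega\to(\omega)^\omega.
\]
In particular, this equivalence holds for all countable $\sigma$, and under $\ACR$ for all $\sigma$. The implication from left to right holds without exception.
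\end{thm}

The case $\sigma=\tau$ is $(*)$. The heart of Theorem \ref{main:thm} is the following result, in which $\eta$ is the order type of the rationals.

\begin{thm}\label{polarised:thm}
\s{(ZF)}
\[
\omega\to(\omega)^\omega\iff\binom{\omega}{\langle\R_{\ge0},<\rangle}\to\binom{\omega}{\eta}^{\omega,1}.
\]
\end{thm}

These are the weakest and the strongest of the four statements in \cite[Question 1]{gardiner}, so the answer to that question is that all four are equivalent.

If $\psi$ is the order type of a \emph{Dedekind set} of reals, i.e.\ an infinite set with no countably infinite subset, then $(\omega+\psi,\omega+1)$ is exceptional. Question 2 of \cite{gardiner} asks whether the corresponding relation is consistent. It is, and in fact all admissible relations can hold at once in the presence of such a set.

\begin{thm}\label{model:thm}
If \s{ZF} is consistent, then so is \s{ZF} together with the statements that there is a Dedekind set of reals and that $\Rr\to(\sigma)^\tau$ for every admissible pair $(\sigma,\tau)$.
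\end{thm}

We do not determine whether $\omega\to(\omega)^\omega$ by itself implies the relations for exceptional pairs; a partial result appears in \S\ref{further:section}.

In \S\ref{positive:section} we prove Theorem \ref{polarised:thm} and derive the positive half of Theorem \ref{main:thm}. The negative half is proved in \S\ref{negative:section}, and Theorem \ref{model:thm} in \S\ref{uncountable:section}.

\subsection{Terminology and notation}
Our conventions are those of \cite{gardiner}. For order types, $\le$ is embeddability, $+$ is concatenation and ${}^*$ is reversal. The order type of $\Rr$ is $\lambda$, and $\psi$ is a \emph{real type} if $\psi\le\lambda$. For $X$ linearly ordered, $[X]^\tau$ is the set of subsets of $X$ of type $\tau$. For $\sigma\ge\tau$, the relation $\Rr\to(\sigma)^\tau$ says that every $F:[\R]^\tau\to2$ has a \emph{homogeneous} set $H\in[\R]^\sigma$, meaning that $F$ is constant on $[H]^\tau$.

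We identify $\twoomega$, with its lexicographic order and product topology, with the middle-thirds Cantor set. For a real type $\psi$, let $\Pol(\psi)$ be the following statement:
\begin{quote}
For every $F:[\omega]^\omega\times\twoomega\to2$ there are $H\in[\omega]^\omega$ and $Z\in[\twoomega]^\psi$ such that $F$ is constant on $[H]^\omega\times Z$.
\end{quote}
As $\twoomega$ and $\R_{\ge0}$ embed in each other, replacing $\twoomega$ by $\R_{\ge0}$ gives an equivalent statement. The latter is the \emph{polarised partition relation}
\[
\binom{\omega}{\langle\R_{\ge0},<\rangle}\to\binom{\omega}{\psi}^{\omega,1}.
\]

For $A,B\subseteq\omega$ and $n\in\omega$, we write $A\setminus n$ for $\{a\in A:a\ge n\}$, and $B\subseteq^*A$ if $B\setminus A$ is finite. A family $\mathcal D\subseteq[\omega]^\omega$ is \emph{open} if it is downwards closed in $\langle[\omega]^\omega,\subseteq^*\rangle$, and \emph{dense} if every infinite subset of $\omega$ has a subset in $\mathcal D$.

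\subsection{A note on the Axiom of Choice}
The base theory is \s{ZF} throughout; Choice is used only inside inner models which satisfy it.

Let us indicate why such models enter the proof of Theorem \ref{polarised:thm}. The countable set $Z$ cannot be sought inside a countable set fixed in advance: if $\langle z_n:n\in\omega\rangle$ is injective and $F(B,z_n)=1$ exactly when $\min B>n$, then no infinite subset of $\{z_n:n\in\omega\}$ will do. Nor is it enough to find an infinite, or even an uncountable, set $Z$, as this could be a Dedekind set. Instead we encode the limiting behaviour of the colourings $F(\cdot,z)$ by a single function in a generic extension, and select a countable piece of its graph in an inner model of that extension.

\section{From one colouring to many, \emph{or}\\Positive relations}\label{positive:section}
Henle, Mathias and Woodin \cite{hmw} proved that under $\omega\to(\omega)^\omega$, forcing with $\langle[\omega]^\omega,\subseteq^*\rangle$ adds no sets of ordinals. We need a closely related distributivity property. We claim no novelty for it, but give the proof to show that it needs no Choice.

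\begin{lemma}\label{distributive:lemma}
Assume $\omega\to(\omega)^\omega$. If $\langle\mathcal D_n:n\in\omega\rangle$ is a sequence of open dense families, then $\bigcap_n\mathcal D_n$ is dense. Hence forcing with $\langle[\omega]^\omega,\subseteq^*\rangle$ adds no reals.
\end{lemma}
\begin{proof}
Suppose that $A\in[\omega]^\omega$ has no subset in $\bigcap_n\mathcal D_n$. For $B\in[A]^\omega$ let $g(B)$ be the least $n$ with $B\notin\mathcal D_n$. By openness, finite changes to $B$ do not affect $g(B)$. Colour $B$ according to whether $g(B)>\min B$, and let $H\in[A]^\omega$.

The set $B=H\setminus g(H)$ has $g(B)\le\min B$. On the other hand, putting $m=\min H$, there is $B'\subseteq H$ in $\mathcal D_0\cap\dots\cap\mathcal D_m$, and then $B=B'\cup\{m\}$ has $g(B)>m=\min B$. So no $H$ is homogeneous, a contradiction.

For the last assertion, given a name for an element of $\twoomega$, let $\mathcal D_n$ consist of the conditions deciding its $n$th digit.
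\end{proof}

\begin{lemma}\label{graph:lemma}
Let $S$ be a countable set of hereditarily finite sets. The graph of any function $\varphi:\twoomega\to{}^S2$ has a countably infinite subset without isolated points.
\end{lemma}
\begin{proof}
Let $R=\{(z,s):\varphi(z)(s)=1\}$. The inner model $L[R]$, constructed using $R$ as a predicate, satisfies \s{ZFC} and contains the restriction of $\varphi$ to $\twoomega\cap L[R]$. In $L[R]$, the graph $\Gamma$ of this restriction is an uncountable separable metrisable space. Working there, remove from $\Gamma$ the union of its countable open subsets, and take a countable dense subset of what remains. This set is infinite and has no isolated points, and both properties are absolute.
\end{proof}

\begin{proof}[Proof of Theorem \ref{polarised:thm}]
For the implication from right to left, consider colourings which ignore their second argument. For the converse, assume $\omega\to(\omega)^\omega$ and let $F:[\omega]^\omega\times\twoomega\to2$.

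Let $S$ be the set of finite subsets of $\omega$. For $z\in\twoomega$ and $s\in S$, say that $A\in[\omega]^\omega$ \emph{settles $(z,s)$ with value $\varepsilon$} if
\[
\exists n\in\omega\ \ \forall B\in[A\setminus n]^\omega\ \ F(s\cup B,z)=\varepsilon.
\]
The value is then unique, and every infinite $A'\subseteq^*A$ settles $(z,s)$ with the same value. Applying $\omega\to(\omega)^\omega$ to $B\mapsto F(s\cup B,z)$, we see that the sets which settle $(z,s)$ form an open dense family.

\begin{claim}\label{sequence:claim}
There are $A\in[\omega]^\omega$ and a sequence $\langle(z_i,c_i):i\in\omega\rangle$ in $\twoomega\times{}^S2$, with the $z_i$ distinct, such that
\begin{enumerate}[(i)]
\item $\{(z_i,c_i):i\in\omega\}$ has no isolated points;
\item $A$ settles $(z_i,s)$ with value $c_i(s)$ for all $i\in\omega$ and $s\in S$.
\end{enumerate}
\end{claim}
\begin{claimproof}
Let $U$ be generic over $V$ for $\langle[\omega]^\omega,\subseteq^*\rangle$. By Lemma \ref{distributive:lemma}, $V[U]$ has the same reals as $V$. By genericity each pair $(z,s)$ is settled by a member of $U$, and since $U$ is a filter the value does not depend on the member. Call this value $\varphi(z)(s)$. This defines a function $\varphi:\twoomega\to{}^S2$ in $V[U]$.

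Apply Lemma \ref{graph:lemma} in $V[U]$, and enumerate the resulting set without repetitions as $\langle(z_i,c_i):i\in\omega\rangle$. The $z_i$ are distinct, and (i) holds. The sequence is coded by a real, so it lies in $V$, and some condition $A_0$ forces that $\dot\varphi(\check z_i)=\check c_i$ for all $i$.

Back in $V$, Lemma \ref{distributive:lemma} gives $A\subseteq A_0$ which settles all of the countably many pairs $(z_i,s)$. If $A$ settles $(z_i,s)$ with value $\varepsilon$, then $A$ forces $\dot\varphi(\check z_i)(\check s)=\varepsilon$. Hence $\varepsilon=c_i(s)$.
\end{claimproof}

Fix these objects and put $\varepsilon=c_0(\emptyset)$. Say that $X\in[\omega]^\omega$ is \emph{good for $i$} if $F(B,z_i)=\varepsilon$ for all $B\in[X]^\omega$. For $h\in S$ let
\[
J(h)=\{i\in\omega:c_i(s)=\varepsilon\text{ for all }s\subseteq h\}.
\]
The infinite subsets of $h\cup(A\setminus n)$ are the sets $s\cup B$ with $s\subseteq h$ and $B\in[A\setminus n]^\omega$. Since $h$ has finitely many subsets, (ii) gives
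\begin{equation}\label{good:eq}
i\in J(h)\iff h\cup(A\setminus n)\text{ is good for $i$ for all sufficiently large }n.
\end{equation}
Membership of $i$ in $J(h)$ depends on only finitely many values of $c_i$, so (i) gives
\begin{equation}\label{near:eq}
\forall i\in J(h)\ \ \forall m\in\omega\ \ \exists j\in J(h)\setminus\{i\}\ \ \ z_j\restriction m=z_i\restriction m.
\end{equation}

We recursively define finite sets $h_m,I_m\subseteq\omega$ and numbers $n_m$ such that
\[
X_m\coloneqq h_m\cup(A\setminus n_m)\text{ is good for every }i\in I_m.
\]
Let $h_0=\emptyset$ and $I_0=\{0\}$, and let $n_0$ be the least suitable number; there is one by \eqref{good:eq}. Given stage $m$, let $a_m=\min(A\setminus n_m)$ and $h_{m+1}=h_m\cup\{a_m\}$. Then $X_m=h_{m+1}\cup(A\setminus(a_m+1))$, so $I_m\subseteq J(h_{m+1})$ by \eqref{good:eq}. Form $I_{m+1}$ by adding to $I_m$, for each $i\in I_m$, the least $j\in J(h_{m+1})\setminus\{i\}$ with $z_j\restriction m=z_i\restriction m$; this exists by \eqref{near:eq}. As $I_{m+1}$ is a finite subset of $J(h_{m+1})$, by \eqref{good:eq} there is a least $n_{m+1}>a_m$ for which $X_{m+1}$ is good for every member of $I_{m+1}$.

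Let $H=\{a_m:m\in\omega\}$ and $Y=\{z_i:i\in\bigcup_mI_m\}$. The set $H$ is infinite and is contained in every $X_m$, so $F$ takes the constant value $\varepsilon$ on $[H]^\omega\times Y$.

By construction $Y$ has no isolated points, so any open interval of $\R$ which meets $Y$ meets it in an infinite set. Put $O_\emptyset=\R$. Given $u\in\lessomega$ and an open interval $O_u$ meeting $Y$, let $y_u$ be the point of least index in $Y\cap O_u$ which has points of $Y\cap O_u$ on both sides, and let $O_{u^\frown0}$ and $O_{u^\frown1}$ be the parts of $O_u$ below and above $y_u$. Then $Z=\{y_u:u\in\lessomega\}\subseteq Y$ is countable, densely ordered and without endpoints, so has type $\eta$.
\end{proof}

The passage to the real line is as in \cite[\S4]{gardiner}; we recall the short argument.

\begin{lemma}\label{transfer:lemma}
Assume $\omega\to(\omega)^\omega$, and let $k$ and $\psi$ be as in the definition of admissibility. If $k=1$, assume also $\Pol(\psi)$. Then $\Rr\to(\omega+\psi)^{\omega+k}$.
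\end{lemma}
\begin{proof}
Let $F:[\R]^{\omega+k}\to2$, and fix a set $X$ of negative reals of type $\omega$. Suppose $H\in[X]^\omega$ and $Z\in[\R_{\ge0}]^\psi$. Since $\omega+k\not\le\psi$, every copy of $\omega+k$ in $H\cup Z$ has infinitely many points in $H$, and so has the form $B\cup t$ with $B\in[H]^\omega$ and $t\in[Z]^k$. It suffices to make $F$ constant on sets of this form.

For $k=0$, take $H$ homogeneous and $Z$ arbitrary. For $k=1$, apply $\Pol(\psi)$ to $(B,z)\mapsto F(B\cup\{z\})$. For $k\ge2$, $\psi$ is a natural number $n\ge k$. By the finite Ramsey theorem there is a finite $E\subseteq\R_{\ge0}$ with $|E|\to(n)^k_2$. Finitely many applications of $\omega\to(\omega)^\omega$ give $H\in[X]^\omega$ such that, for $B\in[H]^\omega$ and $t\in[E]^k$, the colour $F(B\cup t)$ depends only on $t$. Take $Z\in[E]^n$ homogeneous for this colouring of $[E]^k$.
\end{proof}

\begin{cor}\label{positive:cor}
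If $\omega\to(\omega)^\omega$, then $\Rr\to(\sigma)^\tau$ for every admissible pair which is not exceptional.
\end{cor}
\begin{proof}
Every countable $\psi$ embeds in $\eta$, so Theorem \ref{polarised:thm} gives $\Pol(\psi)$ for all such $\psi$. Apply Lemma \ref{transfer:lemma}, and use the symmetry $x\mapsto-x$ for the reversed pairs.
\end{proof}

\section{Negative relations}\label{negative:section}
We now show that only admissible pairs can occur. The colourings are essentially those of \cite[\S4]{gardiner}; we analyse their homogeneous sets directly, so that no form of Choice is needed. Following that paper, enumerate the rationals as $\langle q_n:n\in\omega\rangle$, and for $x<y$ let $N(x,y)$ be the least $n$ with $q_n\in[x,y)$. Disjoint intervals receive different values.

\begin{lemma}\label{negative:lemma}
If $k\in\omega$, $\sigma\ge\omega+k$ and $\Rr\to(\sigma)^{\omega+k}$, then $(\sigma,\omega+k)$ is admissible.
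\end{lemma}
\begin{proof}
Write $\langle x_\alpha:\alpha<\omega+k\rangle$ for the increasing enumeration of a copy of $\omega+k$. Colour the copy according to whether $N(x_0,x_1)<N(x_1,x_2)$, and let $H\in[\R]^\sigma$ be homogeneous. Put
\[
H_0=\{x\in H:H\cap(x,\infty)\text{ contains a copy of }\omega+k\}.
\]
The first $\omega$ points of any copy of $\omega+k$ in $H$ belong to $H_0$. So $H_0$ is an initial segment of $H$ which contains a copy of $\omega$ and has no greatest element, and $H\setminus H_0$ contains no copy of $\omega+k$.

Any three points $x<y<z$ of $H_0$ are the first three points of a copy of $\omega+k$ in $H$. Hence either $N(x,y)<N(y,z)$ for all such triples, or $N(x,y)>N(y,z)$ for all of them. The latter is impossible along a copy of $\omega$. It follows that, for $y<z$ in $H_0$, the point $y$ has at most $N(y,z)$ predecessors in $H_0$. Thus $H_0$ has type $\omega$, and $\sigma=\omega+\psi$ for a real type $\psi$ with $\omega+k\not\le\psi$. Also $k\le\psi$, since $\omega+k\le\sigma$.

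It remains to show that $\psi$ is finite if $k\ge2$. Suppose it is not, and now colour according to whether $N(x_0,x_1)<N(x_\omega,x_{\omega+1})$. Consider any set $K_0\cup K_1$ of reals, where $K_0$ has type $\omega$ and $K_1$ is infinite and lies above $K_0$. The values of $N$ on consecutive pairs from $K_0$ are unbounded. So, fixing $k$ points of $K_1$ and putting a suitable final segment of $K_0$ below them, we get a copy with $N(x_0,x_1)>N(x_\omega,x_{\omega+1})$.

For the other colour, let $n$ be the value of $N$ on the first two points of $K_0$, and take $w_0<\dots<w_{n+k}$ in $K_1$. For some $i\le n+1$ we have $N(w_i,w_{i+1})>n$, and then $K_0\cup\{w_i,\dots,w_{i+k-1}\}$ is a copy with $N(x_0,x_1)<N(x_\omega,x_{\omega+1})$. So there is no homogeneous set of type $\sigma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:thm}]
If $\Rr\to(\sigma)^\tau$ then $\Rr\to(\tau)^\tau$. By $(*)$, $\omega\to(\omega)^\omega$ holds and, after reversing both types if necessary, $\tau=\omega+k$. Lemma \ref{negative:lemma} now shows that $(\sigma,\tau)$ is admissible. The converse is Corollary \ref{positive:cor}.
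\end{proof}

\section{Uncountable homogeneous sets}\label{uncountable:section}
To prove Theorem \ref{model:thm} we build a model of $\Pol(\lambda)$ with a Dedekind set of reals. Starting from a model of Solovay's type, we add a set $D$ which has finite intersection with every closed set of polynomial growth. We show that the forcings used to produce homogeneous sets do not enlarge the union of these closed sets, and that this keeps colourings defined from $D$ under control. In this section a \emph{real} is an element of $\twoomega$ or a subset of $\omega$, and $x\oplus y$ is the join of $x$ and $y$.

\subsection{The ground model}
We carry out Solovay's construction at a singular cardinal, an idea due to Truss \cite{truss}.\footnote{This avoids an inaccessible cardinal at the price of Countable Choice, which must fail in our final model anyway. It has no bearing on the consistency strength of $\omega\to(\omega)^\omega$ over $\s{ZF}+\s{DC}$. Given an inaccessible, Solovay's model itself would serve equally well.} Let $\mathbb C_n=\mathrm{Coll}(\omega,\aleph_n^L)$, let $\mathbb C$ be the finite-support product of the $\mathbb C_n$ for $n\in\omega$, and let $G$ be $\mathbb C$-generic over $L$. Put
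\[
\R^*=\bigcup_{n\in\omega}\left(\twoomega\cap L[G\restriction n]\right),\qquad W=L(\R^*).
\]
Note that a $\mathbb C_n$-generic surjection $g$ is coded by the real $\{(i,j):g(i)\le g(j)\}$. The properties of $W$ which we need are the usual ones.

\begin{lemma}\label{ground:lemma}
The set of reals of $W$ is $\R^*$, and the following hold.
\begin{enumerate}[(i)]
\item For $x\in\R^*$, the cardinal $\aleph_\omega^L$ is a strong limit in $L[x]$, and every set of smaller cardinality in $L[x]$ is countable in $W$.
\item For $x,y\in\R^*$ there are $n\in\omega$ and $g\in W$ such that $g$ is $\mathbb C_n$-generic over $L[x]$ and $y\in L[x][g]$.
\item For each formula $\theta$ there is a formula $\theta^*$, with the additional parameter $\aleph_\omega^L$, such that for all $x\in\R^*$ and $a\in L[x]$,
\[
W\models\theta(a)\iff L[x]\models\theta^*(a).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x\in L[G\restriction n]$ be a real. Then $L[x]$ satisfies \s{GCH} and each $\aleph_m^L$ with $m\ge n$ is a cardinal there, while every $\aleph_m^L$ is countable in $W$. This gives (i).

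Let $m\ge n$. The model $L[G\restriction m]$ is a generic extension of $L[x]$ by a forcing of size at most $\aleph_m^L$, and the product of any such forcing with $\mathbb C_m$ is equivalent to $\mathbb C_m$ (see \cite[\S10]{kanamori}). So $L[G\restriction(m+1)]$ is a generic extension of $L[x]$ by $\mathbb C_m$, or equivalently by $\prod_{i\le m}\mathbb C_i$. This gives (ii). It also gives a filter $G'$ which is $\mathbb C$-generic over $L[x]$ with $L[x][G'\restriction m]=L[G\restriction m]$ for all $m>n$.

Hence $\R^*$ is the interpretation by $G'$ of the canonical name $\dot\R^*\in L[x]$ for the set of reals added by the finite subproducts of $\mathbb C$. Coordinatewise automorphisms fix this name and witness that $\mathbb C$ is weakly homogeneous. So the trivial condition decides over $L[x]$ every statement about $\dot\R^*$ and elements of $L[x]$. For (iii), let $\theta^*(a)$ say that $\mathbb C$ forces $L(\dot\R^*)\models\theta(\check a)$. Finally, any real of $W$ is definable in $W$ from $\R^*$, ordinals and some $x\in\R^*$, so by the same homogeneity it lies in $L[x]$, and hence in $\R^*$.
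\end{proof}

\begin{defn}
A tree $T\subseteq\lessomega$ is \emph{slim} if there is a polynomial $\pi$ with $|T\cap{}^n2|\le\pi(n)$ for all $n$. In $W$, for a real $x$, let
\[
\mathcal S_x=\bigcup\{[T]:T\in L[x]\text{ is a slim tree}\},
\]
where $[T]$ is the set of infinite branches of $T$.
\end{defn}

Clearly $\twoomega\cap L[x]\subseteq\mathcal S_x$, and $\mathcal S_x\subseteq\mathcal S_y$ whenever $x\in L[y]$. By Lemma \ref{ground:lemma}(i), $\mathcal S_x$ is in $W$ the union of a sequence of closed nowhere dense sets, so $\mathcal S_x\ne\R^*$.

We use the following classical results. An ultrafilter $U$ on $\omega$ is \emph{selective} if it is non-principal and for every sequence $\langle X_c:c\in\omega\rangle$ in $U$ there is $C\in U$ with $C\setminus(c+1)\subseteq X_c$ for all $c\in C$. Such ultrafilters exist under \s{CH}. The forcing $\mathbb M_U$ consists of the Mathias conditions $(s,C)$ with $C\in U$. An infinite $B\subseteq\omega$ is called generic for it if $\{(s,C)\in\mathbb M_U:s\subseteq B\subseteq s\cup C\}$ is a generic filter.

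\begin{fact}\label{classical:fact}
Let $U$ be a selective ultrafilter in a transitive model $V_0$ of \s{ZFC}.
\begin{enumerate}[(i)]
\item \textup{(Mathias \cite{mathias})} Given a condition of $\mathbb M_U$ and a sentence of the forcing language, some extension of the condition with the same stem decides the sentence. An infinite set $B$ is $\mathbb M_U$-generic over $V_0$ if and only if $B\subseteq^*C$ for all $C\in U$.
\item \textup{(See Baumgartner and Laver \cite{bl})} If $z$ is a Sacks real over $V_0$, then $U$ generates a selective ultrafilter $U_z$ in $V_0[z]$.
\item \textup{(The Sacks property; see \cite{bj})} If $z$ is a Sacks real over $V_0$ and $f\in{}^\omega\omega\cap V_0[z]$, there is a sequence $\langle Y_n:n\in\omega\rangle\in V_0$ with $f(n)\in Y_n$ and $|Y_n|\le n+1$ for all $n$.
\end{enumerate}
\end{fact}

Combining Sacks reals with a selective ultrafilter to get homogeneous sets of the form $[H]^\omega\times P$ is an idea of Miller \cite{miller}; for the resulting partition property in Solovay's model, see \cite{dt}. What we add is the second conclusion of the next lemma.

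\begin{lemma}\label{tame:lemma}
In $W$, let $x$ be a real and let $F:[\omega]^\omega\times\twoomega\to2$ be definable from a parameter $a\in L[x]$. Then there are $H\in[\omega]^\omega$ and a non-empty perfect $P\subseteq\twoomega$ such that
\begin{enumerate}[(i)]
\item $F$ is constant on $[H]^\omega\times P$;
\item $\mathcal S_{x\oplus z\oplus B}=\mathcal S_x$ for all $B\in[H]^\omega$ and $z\in P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a selective ultrafilter $U$ of $L[x]$, and let $\theta(a,B,z)$ express in $W$ that $F(B,z)=1$. By Fact \ref{classical:fact}(i) and (ii), in a Sacks extension $L[x][z]$ some condition $(\emptyset,C_0)$ of $\mathbb M_{U_z}$ with $C_0\in U$ decides $\theta^*(a,\dot B,z)$, where $\dot B$ names the generic set. So we may fix $C_0\in U$, a truth value, and a Sacks condition $p\in L[x]$ forcing that $(\emptyset,C_0)$ decides this statement with that truth value.

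By Lemma \ref{ground:lemma}(i), the dense open subsets of Sacks forcing in $L[x]$ can be listed in $W$ as $\langle\mathcal E_n:n\in\omega\rangle$. Using the well-order of $L[x]$, choose $p_u\in\mathcal E_{|u|}$ for $u\in\lessomega$ so that $p_\emptyset\le p$, and $p_{u^\frown0},p_{u^\frown1}\le p_u$ have incompatible stems. Each branch of $\lessomega$ gives a generic filter over $L[x]$ containing $p$, and the corresponding Sacks reals form a perfect set $P$. As $U$ is countable in $W$, there is also an infinite $H\subseteq C_0$ with $H\subseteq^*C$ for every $C\in U$.

Let $z\in P$ and $B\in[H]^\omega$. By Fact \ref{classical:fact}, $B$ is $\mathbb M_{U_z}$-generic over $L[x][z]$, and its filter contains $(\emptyset,C_0)$. The truth value of $\theta^*(a,B,z)$ in $L[x][z][B]$ is therefore the one fixed above, and (i) follows from Lemma \ref{ground:lemma}(iii).

For (ii), we show that every slim tree $T\in L[x][z][B]$ is contained in a slim tree of $L[x]$. To cover a tree by a slim tree of an inner model, it is enough to find in that model a sequence of sets $V_n\subseteq{}^n2$ of polynomially bounded size which cover its levels: the tree $\{u:\forall n\le|u|\ (u\restriction n\in V_n)\}$ is then as required.

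\begin{claim}
$T$ is contained in a slim tree $T'\in L[x][z]$.
\end{claim}
\begin{claimproof}
Let $\pi$ be a polynomial bound for $T$ with natural coefficients, and let $\dot T\in L[x][z]$ be a name for $T$ which is forced to be a tree with this bound. Work in $L[x][z]$. There are finitely many possibilities for $\dot T\cap{}^n2$, so by Fact \ref{classical:fact}(i), for each finite $s\subseteq\omega$ and each $n$ we can choose $C_{s,n}\in U_z$ and $v(s,n)\subseteq{}^n2$ with
\[
(s,C_{s,n})\Vdash\dot T\cap{}^n2=v(s,n).
\]
In particular $|v(s,n)|\le\pi(n)$. By selectivity there is $C\in U_z$ such that for all $c\in C$,
\[
C\setminus(c+1)\subseteq(\omega\setminus(2c+2))\cap\bigcap\{C_{s,n}:s\subseteq c+1,\ n\le c\}.
\]
The $j$th element of $C$, counting from $j=1$, is at least $2^j-2$. Hence $2^{|C\cap n|}\le n+1$ for all $n$.

The set $b=B\setminus C$ is finite, so it belongs to $L[x][z]$. Fix $n_0$ with $b\subseteq n_0$. For $n<n_0$ let $V_n={}^n2$. For $n\ge n_0$ let $c_n=\min(C\setminus n)$ and
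\[
V_n=\bigcup\{v(b\cup t,n):t\subseteq C\cap(c_n+1)\},
\]
so that $|V_n|\le2(n+1)\pi(n)$. This sequence lies in $L[x][z]$. For $n\ge n_0$, the set $s=B\cap(c_n+1)$ is of the form $b\cup t$ with $t\subseteq C\cap(c_n+1)$, and $B\setminus s\subseteq C\setminus(c_n+1)\subseteq C_{s,n}$. So $(s,C_{s,n})$ is in the generic filter of $B$, and $T\cap{}^n2=v(s,n)\subseteq V_n$.
\end{claimproof}

Finally, let $\pi'$ be a polynomial bound for $T'$ with natural coefficients. By Fact \ref{classical:fact}(iii) there is a sequence $\langle Y_n:n\in\omega\rangle\in L[x]$ with $T'\cap{}^n2\in Y_n$ and $|Y_n|\le n+1$. The sets
\[
V'_n=\bigcup\{v\in Y_n:v\subseteq{}^n2,\ |v|\le\pi'(n)\}
\]
cover the levels of $T'$ and have size at most $(n+1)\pi'(n)$. So $T'$, and with it $T$, is contained in a slim tree of $L[x]$.
\end{proof}

\subsection{Adding a Dedekind set}
In $W$, let $\mathbb P$ be the set of pairs $(E,x)$, where $x$ is a real and $E$ is a finite subset of $\twoomega\cap L[x]$, preordered by
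\[
(E',y)\le(E,x)\iff x\in L[y]\ \text{ and }\ E'\cap\mathcal S_x=E.
\]
Let $K$ be $\mathbb P$-generic over $W$, and put
\[
D=\bigcup\{E:\exists x\ (E,x)\in K\},\qquad M=L(\R^*,D).
\]
Thus $M$ is the least inner model of \s{ZF} having $\R^*$ and $D$ as elements. It includes $W$, and each of its elements is definable in it from $\R^*$, $D$, ordinals and a member of $\R^*$. Since $(E,x\oplus y)\le(E,x)$, every $y\in\R^*$ belongs to $L[x]$ for some $(E,x)\in K$.

By an \emph{$M$-statement about $a$}, for $a\in W$, we mean a sentence of the forcing language of the form ``$L(\check\R^*,\dot D)\models\theta(\check\R^*,\dot D,\check a)$'', where $\dot D$ is the canonical name for $D$. The next proof is a mutual genericity argument of the kind used for balanced forcings by Larson and Zapletal \cite{lz}.

\begin{lemma}\label{decide:lemma}
If $(E,x)\in\mathbb P$ and $a\in L[x]$, then $(E,x)$ decides every $M$-statement about $a$.
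\end{lemma}
\begin{proof}
Suppose that $p_0,p_1\le(E,x)$ force such a statement $\Theta$ and its negation, respectively. By Lemma \ref{ground:lemma}(ii), both conditions lie in $L[x][g]$ for some $g\in W$ which is $\mathbb C_n$-generic over $L[x]$. Let $\dot p\in L[x]$ be a $\mathbb C_n$-name with $\dot p^g=p_1$.

Both $\mathbb P$ and $\dot D$ are definable in $W$ without parameters. So Lemma \ref{ground:lemma}(iii) applies in $L[x][g]$ to the assertion that $p_1$ is a condition below $(E,x)$ which forces $\neg\Theta$. Some $q\in g$ forces the translation of this assertion about $\dot p$. By Lemma \ref{ground:lemma}(i), there is $g'\in W$ containing $q$ which is $\mathbb C_n$-generic over $L[x][g]$. Applying Lemma \ref{ground:lemma}(iii) in $L[x][g']$, we see that $\dot p^{g'}$ is also a condition below $(E,x)$ which forces $\neg\Theta$. Write
\[
p_0=(E_0,y_0)\in L[x][g],\qquad\dot p^{g'}=(E_1,y_1)\in L[x][g'].
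\]

\begin{claim}
$E_1\cap\mathcal S_{y_0}=E=E_0\cap\mathcal S_{y_1}$.
\end{claim}
\begin{claimproof}
Clearly $E$ is contained in both intersections. Let $e\in E_1\cap[T]$, where $T\in L[y_0]\subseteq L[x][g]$ is slim. Take a $\mathbb C_n$-name $\dot e\in L[x]$ with $\dot e^{g'}=e$, and $r\in g'$ which forces over $L[x][g]$ that $\dot e\in[\check T]$. The tree
\[
T_r=\{u\in\lessomega:\text{some }r'\le r\text{ forces }\check u\subseteq\dot e\}
\]
is computed in the same way in $L[x]$ and $L[x][g]$. It is contained in $T$, so it is slim, and $e\in[T_r]$. Thus $e\in E_1\cap\mathcal S_x=E$. The second equation follows symmetrically, as $g$ is generic over $L[x][g']$.
\end{claimproof}

By the claim, $(E_0\cup E_1,y_0\oplus y_1)$ extends both $(E_0,y_0)$ and $(E_1,y_1)$. It therefore forces both $\Theta$ and $\neg\Theta$, a contradiction.
\end{proof}

\begin{cor}\label{dedekind:cor}
The set of reals of $M$ is $\R^*$, and $D$ is a Dedekind set in $M$.
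\end{cor}
\begin{proof}
A real of $M$ is definable in $M$ from $\R^*$, $D$ and some $a\in L[x]$, where $(E,x)\in K$. By Lemma \ref{decide:lemma}, $(E,x)$ decides each of its digits, so it belongs to $W$.

Given any condition $(E,x)$, pick $e\in\R^*\setminus\mathcal S_x$. Then $e\notin E$ and $(E\cup\{e\},x\oplus e)\le(E,x)$. By genericity, $D$ is infinite. On the other hand, $D\cap\mathcal S_x=E$ whenever $(E,x)\in K$, as $K$ is a filter. Any $\omega$-sequence of elements of $D$ in $M$ is coded by a real, so it lies in $L[x]$ for some $(E,x)\in K$. Its range is then contained in the finite set $E$.
\end{proof}

\begin{prop}\label{perfect:prop}
$M\models\Pol(\lambda)$.
\end{prop}
\begin{proof}
Let $F:[\omega]^\omega\times\twoomega\to2$ be in $M$. Fix $(E,x)\in K$ and a definition of $F$ in $M$ from $\R^*$, $D$ and some $a\in L[x]$. Let $\Theta(B,z)$ be the $M$-statement about $(a,B,z)$ which says, by means of this definition, that $F(B,z)=1$. In $W$, define a colouring $F'$ by
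\[
F'(B,z)=1\iff(E,x)\Vdash_{\mathbb P}\Theta(B,z).
\]
This is definable from parameters in $L[x]$. Let $H$ and $P$ be given for $F'$ and $x$ by Lemma \ref{tame:lemma}.

Let $B\in[H]^\omega$ and $z\in P$, and put $y=x\oplus z\oplus B$, so that $\mathcal S_y=\mathcal S_x$. By Lemma \ref{decide:lemma}, $(E,y)$ decides $\Theta(B,z)$. Moreover, every $(E',w)\le(E,x)$ is compatible with $(E,y)$: we have $E'\cap\mathcal S_y=E'\cap\mathcal S_x=E$, so $(E',w\oplus y)$ is a common extension. Hence $(E,x)$ already decides $\Theta(B,z)$, and so $F(B,z)=F'(B,z)$.

By Corollary \ref{dedekind:cor}, the set $[H]^\omega\times P$ is the same in $M$ as in $W$, and we have shown that $F$ is constant on it. Finally, $P$ is order-isomorphic to $\twoomega$ by way of the splitting nodes of its tree, so it has a subset of type $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model:thm}]
The model $M$ satisfies \s{ZF}, and it has a Dedekind set of reals by Corollary \ref{dedekind:cor}. By Proposition \ref{perfect:prop} it satisfies $\omega\to(\omega)^\omega$, and $\Pol(\psi)$ for every real type $\psi$. Lemma \ref{transfer:lemma} and the symmetry $x\mapsto-x$ now give $\Rr\to(\sigma)^\tau$ in $M$ for every admissible pair.
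\end{proof}

\section{Further work}\label{further:section}
For countably infinite exponents, the exceptional pairs are all that Theorem \ref{main:thm} leaves undecided. By Theorem \ref{model:thm} their relations are consistent, but we have not determined their exact strength.

\begin{q}\label{exceptional:q}
Does $\omega\to(\omega)^\omega$ imply $\Rr\to(\sigma)^\tau$ for every exceptional pair?
\end{q}

We can at least obtain uncountable homogeneous sets if their order type is allowed to depend on the colouring.

\begin{prop}
Assume $\omega\to(\omega)^\omega$, and let $D$ be a Dedekind set of reals. Then every $F:[\R]^{\omega+1}\to2$ has a homogeneous set of type $\omega+\psi$, where $\psi$ is the type of some infinite subset of $D$.
\end{prop}
\begin{proof}
We may assume that $D\subseteq\R_{\ge0}$, and identify $\omega$ with an increasing sequence of negative reals. For $A\in[\omega]^\omega$, let $Z(A)$ be the set of $d\in D$ such that $B\mapsto F(B\cup\{d\})$ is constant on $[A]^\omega$, and let $Z^*(A)=\bigcup_nZ(A\setminus n)$. For each $m$, the sets $A$ for which $Z^*(A)$ has at least $m$ elements form an open dense family. By Lemma \ref{distributive:lemma}, $Z^*(A)$ is infinite for some $A$. A countable union of finite sets of reals is countable, so some $Z(A\setminus n)$ is infinite. It has an infinite subset $Z$ whose members all give the same colour, and $(A\setminus n)\cup Z$ is homogeneous for $F$.
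\end{proof}

By Lemma \ref{transfer:lemma}, Question \ref{exceptional:q} would be settled positively if $\eta$ could be replaced by $\lambda$ in Theorem \ref{polarised:thm}.

\begin{q}
Does $\omega\to(\omega)^\omega$ imply $\Pol(\lambda)$?
\end{q}

\end{document}
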